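\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\zero}{\widehat{0}}
\newcommand{\one}{\widehat{1}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Stell}{\operatorname{Stell}}

\title{Stellahedral positivity beyond convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 06A07, 52B05, 05A20}

\begin{document}

\begin{abstract}
Faustini, Ferroni, and Piazza identified the augmented Chow polynomials of an Eulerian poset with toric $h$-polynomials of stellahedral transforms, and proved that they are $\gamma$-positive for convex polytopes. We show that global convexity is not needed. For every Gorenstein* lattice, we write the $\gamma$-coefficients of the left augmented Chow polynomial as nonnegative combinations of the toric $g$-numbers of the proper faces. It follows that this polynomial is $\gamma$-positive for every polyhedral homology sphere, shellable or not, and that in this class the simplex is the unique minimizer of each nonconstant $\gamma$-coefficient.

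For arbitrary Gorenstein* lattices, the same conclusions are reduced to Stanley's conjecture on the toric $g$-vector. We prove them unconditionally for the first third of the $\gamma$-vector, and for the whole $\gamma$-vector in rank at most six.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Overview}

Kazhdan--Lusztig--Stanley theory attaches to an Eulerian poset $P$ a right and a left augmented Chow polynomial, $F_P$ and $G_P$ \cite{FMV}. For the Boolean lattice $B_{n+1}$ both equal the binomial Eulerian polynomial $\widetilde A_{n+1}$, the $h$-polynomial of the stellahedron \cite{PRW}. Faustini, Ferroni, and Piazza \cite[Theorem~1.4]{FFP} recently extended this description to all Eulerian posets. They construct a \emph{stellahedral transform} $\Stell(P)$ and prove that $F_P$ and $G_P$ are the toric $h$-polynomials of $\Stell(P)$ and $\Stell(P^*)$. If $P$ has rank $n+1$, we can therefore write
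\[
G_P(x)=\sum_{q=0}^{\lfloor (n+1)/2\rfloor}\gamma_q(G_P)\,x^q(1+x)^{n+1-2q},
\]
and likewise for $F_P$. The polynomial is \emph{$\gamma$-positive} if all the $\gamma_q$ are nonnegative.

By \cite[Theorem~1.6]{FFP}, both polynomials are $\gamma$-positive when $P$ is the face lattice of a convex polytope. The proof uses Ehrenborg's lifting inequalities \cite{Ehr}, which come from shellings of polytopes. The same paper shows that $\gamma$-positivity fails for a Gorenstein* poset that is not a lattice, and conjectures that the simplex minimizes the $\gamma$-coefficients among polytopes.

Our main result replaces the convexity of $P$ by a numerical condition on its lower intervals.

\begin{theorem}\label{thm:main}
Let $P$ be a Gorenstein* lattice of rank $n+1$. Suppose that $[\zero,y]$ has a nonnegative toric $g$-polynomial for every $y$ of rank at most $n-1$. Then
\[
\gamma_q(G_P)\ \ge\ \gamma_q(\widetilde A_{n+1})\ >\ 0\qquad\text{for } 1\le q\le \tfrac{n+1}{2}.
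\]
If equality holds for one such $q$, then $P$ is Boolean. The same statements hold for $F_P$ when $P^*$ satisfies the hypothesis.
\end{theorem}

Call a Gorenstein* lattice a \emph{polyhedral homology sphere} if each interval $[\zero,y]$ with $y<\one$ is isomorphic to the face lattice of a convex polytope. The realizations of different faces need not be compatible. Since polytopes have nonnegative toric $g$-polynomials \cite{Karu04}, we obtain the following.

\begin{corollary}\label{cor:spheres}
For every polyhedral homology sphere $P$, the polynomial $G_P=F_{P^*}=h_{\Stell(P^*)}$ is $\gamma$-positive. In each rank, the boundary of the simplex is the unique polyhedral homology sphere minimizing any given $\gamma_q$ with $1\le q\le\frac{n+1}2$.
\end{corollary}

This class contains all complete fans and all simplicial or cubical spheres, whether or not they are shellable. It also contains spheres whose flag vectors do not belong to any polytope \cite{BZ}. The special case of polytopes and their duals gives both \cite[Theorem~1.6]{FFP} and the conjecture mentioned above.

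Theorem~\ref{thm:main} is a consequence of a positive expansion, which needs no assumption on toric $g$-polynomials. We write $g_i(Q)$ for the coefficients of the toric $g$-polynomial of $Q$, and $\rho$ for the rank function.

\begin{theorem}\label{thm:expansion}
There are explicit polynomials $K_j(Q)\in\mathbb Z[t]$, for $j\ge0$, depending linearly on the flag vector of an Eulerian poset $Q$, with the following properties.
\begin{enumerate}
\item[(i)] For every Eulerian poset $P$ of positive rank,
\[
\sum_q\gamma_q(G_P)\,t^q=K_0(P)+\sum_{\zero<y<\one}\ \sum_{0\le i<\rho(y)/2} g_i([\zero,y])\;t^i\,K_{\rho(y)-2i}([y,\one]).
\]
\item[(ii)] If $Q$ is a Gorenstein* lattice of rank $r\geq 1$, then $K_j(Q)\ge K_j(B_r)\ge0$ coefficientwise.
\end{enumerate}
\end{theorem}

The natural goal is Theorem~\ref{thm:main} for all Gorenstein* lattices, and we do not reach it. By Theorem~\ref{thm:main}, it would follow from Stanley's conjecture \cite{Sta87} that these lattices have nonnegative toric $g$-polynomials. Without that conjecture we prove the following.

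\begin{theorem}\label{thm:lattices}
Let $P$ be any Gorenstein* lattice of rank $n+1$, and let $1\le q\le\frac{n+1}2$. Suppose that $q\le\frac{n+2}{6}$, or $q\le2$, or $n\le5$. Then $\gamma_q(F_P)$ and $\gamma_q(G_P)$ are at least $\gamma_q(\widetilde A_{n+1})$, and both inequalities are strict unless $P$ is Boolean.
\end{theorem}

In place of shellings we use Karu's Cohen--Macaulay sheaves \cite{Karu06}, the decomposition theorem of Ehrenborg and Karu \cite{EK}, and Kalai's convolution of inequalities \cite{Kalai88}. One step is a rigidity argument with coefficients in a sheaf, modelled on Kalai's proof of the lower bound theorem \cite{Kalai87}. For polytopes, the $\cc\dd$-inequality that it yields is due to Ehrenborg \cite{Ehr}.

\subsection*{Outline}

Section~\ref{sec:prelim} fixes notation and states the results that we quote. In Section~\ref{sec:ineq} we establish linear inequalities for the $\cc\dd$-indices of Gorenstein* lattices. Section~\ref{sec:expansion} contains the proofs of Theorems~\ref{thm:expansion} and~\ref{thm:main}, and Section~\ref{sec:lattices} the proof of Theorem~\ref{thm:lattices}. Section~\ref{sec:limits} discusses the hypotheses and the case that remains open.

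\section{Preliminaries}\label{sec:prelim}

\subsection{Eulerian posets and toric polynomials}

A bounded graded poset is \emph{Gorenstein*} if it is Eulerian and Cohen--Macaulay over $\R$. The class of Gorenstein* lattices is closed under taking intervals, duals, and products. Every Gorenstein* poset has a nonnegative $\cc\dd$-index \cite{Karu06}. Among Gorenstein* lattices of a given rank, the Boolean lattice minimizes the $\cc\dd$-index coefficientwise \cite[Corollary~1.3]{EK}, and hence every flag number.

An Eulerian lattice is atomic, so its elements are determined by the atoms below them. A Gorenstein* lattice of rank $n+1$ has at least $2^{n+1}$ elements. Hence it has more than $n+1$ atoms unless it is Boolean.

The toric $g$-polynomial of a point is $1$. For an Eulerian poset $P$ of rank $n+1\ge1$, it is the polynomial $g_P$ of degree at most $n/2$ such that
\[
h_P(x):=\frac{x^{n+1}g_P(1/x)-g_P(x)}{x-1}=\sum_{y<\one}g_{[\zero,y]}(x)\,(x-1)^{n-\rho(y)}.
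\]
Here $g_0(P)=1$, and $g_1(P)$ is the number of atoms minus the rank. Boolean lattices have $g_P=1$. The polynomial $h_P$ is palindromic of degree $n$, so
\begin{equation}\label{eq:h}
h_P(x)=\sum_{y<\one}\sum_i g_i([\zero,y])\,x^{\rho(y)-i}(1-x)^{n-\rho(y)},\qquad [x^{\lfloor n/2\rfloor}]\,h_P=g_P(1).
\end{equation}
Let $\mathrm H_Q$ be the $h$-polynomial of the order complex of the proper part of $Q$, with $\mathrm H_Q=1$ if $Q$ is a point. The augmented Chow polynomials are
\[
G_P(x)=\sum_{y\in P}x^{\rho(y)}g_{[\zero,y]}(1/x)\,\mathrm H_{[y,\one]}(x),\qquad F_P=G_{P^*}.
\]

\subsection{The $\cc\dd$-index and convolution}

The $\cc\dd$-index $\Phi_P$ of an Eulerian poset of rank $n+1$ is homogeneous of degree $n$, where $\deg\cc=1$ and $\deg\dd=2$. These polynomials span $\R\langle\cc,\dd\rangle$; see \cite{Bayer}. Declare the monomials orthonormal, and regard a $\cc\dd$-polynomial $\psi$ as the functional
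\[
\psi(P):=\langle\psi,\Phi_P\rangle .
\]
Thus $\cc^n(P)=1$, and $(\dd\cc^{n-2})(P)$ is the number of atoms minus $2$. We also allow infinite sums of monomials with coefficients in $\R[t]$. We write $|w|_{\dd}$ for the number of letters $\dd$ in a monomial $w$.

The \emph{convolution} is the associative product
\[
(\phi*\psi)(P)=\sum_{\zero<y<\one}\phi([\zero,y])\,\psi([y,\one]).
\]
Dualizing the coproduct of Ehrenborg and Readdy \cite{ER} gives, for monomials $u$ and $v$,
\begin{equation}\label{eq:conv}
u*v=2\,u\cc v+u'\dd v+u\dd v'.
\end{equation}
The second term is present only if $u=u'\cc$, and the third only if $v=\cc v'$. In particular,
\begin{equation}\label{eq:assoc}
(\phi*\psi)\,v=\phi*(\psi v)\qquad\text{if $\psi$ has no constant term.}
\end{equation}

Let $C_j$ be the $j$-th Catalan number. For a monomial $w$, put
\[
\tau(w)=\prod_{i=0}^s(-1)^{j_i}C_{j_i}\quad\text{if } w=\cc^{2j_0}\dd\cc^{2j_1}\cdots\dd\cc^{2j_s},
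\]
and $\tau(w)=0$ otherwise. The next recursions are due to Bayer and Ehrenborg \cite{BE} for $g$. For $G$ they are the mirror image of \cite[Lemma~6.2]{FFP}.

\begin{proposition}\label{prop:rec}
The polynomials $g_P$ and $G_P$ are the images of $\Phi_P$ under the linear maps determined by $g(1,x)=1$, $G(1,x)=1+x$ and, for a monomial $w$ of degree $n$,
\begin{align*}
g(w\cc,x)&=(1-x)\,g(w,x)+\tau(w)x^{n/2+1},& g(w\dd,x)&=\tau(w)x^{n/2+1},\\
G(w\cc,x)&=(1+x)\,G(w,x)+\tau(w)x^{n/2+1},& G(w\dd,x)&=2x\,G(w,x)+\tau(w)x^{n/2+1}(1+x).
\end{align*}
\end{proposition}

\subsection{Cohen--Macaulay modules}

Let $L$ be a Gorenstein* lattice and $m<\rho(\one)$. A \emph{module of rank $m$} over $L$ consists of finite-dimensional real vector spaces $M_x$, for $\rho(x)\le m$, with compatible linear maps $M_x\to M_y$ for $x\le y$. These are the linear duals of the sheaves in \cite{Karu06,EK}, and they correspond to the squarefree modules of \cite{MY}. The module is \emph{Cohen--Macaulay} if, for each $x$, the cellular complex
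\[
0\to M_x\to\bigoplus_{\substack{y\ge x\\ \rho(y)=\rho(x)+1}}M_y\to\cdots\to\bigoplus_{\substack{y\ge x\\ \rho(y)=m}}M_y
\]
is exact at every term except possibly the last. The signs come from an incidence function of $L$. For such a module, descending induction on the rank gives two properties.
\begin{enumerate}
\item[(a)] An element of $M_x$ vanishes if its images in all $M_y$ with $y\ge x$ and $\rho(y)=m$ vanish.
\item[(b)] A compatible family of elements $a_y\in M_y$, for $\rho(y)\in\{m-1,m\}$, comes from an element of $M_{\zero}$.
\end{enumerate}
They use exactness at the first and at the second term, respectively.

For $S\subseteq[m]$, let $f_S(M)$ be the sum of $\dim M_{\max C}$ over all chains $C$ with rank set $S$, and put $f_\emptyset(M)=\dim M_{\zero}$. The $\av\bv$-index of $M$ is $\Psi_M=\sum_Sf_S(M)\,u_1\cdots u_m$, where $u_i=\bv$ for $i\in S$ and $u_i=\av-\bv$ otherwise. As usual $\cc=\av+\bv$ and $\dd=\av\bv+\bv\av$.

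\begin{theorem}[Karu; see {\cite{Karu06}, \cite[Section~5]{EK}, \cite[Section~5]{MY}}]\label{thm:karu}
Let $M$ be a Cohen--Macaulay module of rank $m$. Then $\Psi_M=\Phi_M+\Upsilon_M\bv$ for unique $\cc\dd$-polynomials $\Phi_M$ and $\Upsilon_M$. For each monomial $v$ of degree at most $m$, there is a Cohen--Macaulay module $M^v$ of rank $m-\deg v$ such that
\[
\langle u,\Phi_{M^v}\rangle=\langle uv,\Phi_M\rangle\qquad\text{for all monomials } u.
\]
In particular, $\Phi_M$ has nonnegative coefficients.
\end{theorem}

Here $M^{\cc}$ is the truncation of $M$, and $M^{\dd}$ is the cokernel of an embedding of $M^{\cc}$ into its canonical module. The constant module $\R$ on $L\setminus\{\one\}$ is Cohen--Macaulay, with $\Phi_M=\Phi_L$.

If $m\notin S$, the term $\Upsilon_M\bv$ does not contribute to $f_S(M)$. Hence $f_S(M)$ is obtained from $\Phi_M$ by the same functional as for Eulerian posets of rank $m+1$. For instance, $\dim M_{\zero}=\langle\cc^m,\Phi_M\rangle$.

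We need the decomposition theorem in the following form.

\begin{proposition}[Ehrenborg--Karu]\label{prop:EK}
Let $L$ be a Gorenstein* lattice of rank $n+1$. Then $\Phi_L-\Phi_{B_{n+1}}$ is a sum of products $\Phi_M\,w$, where $w$ is a monomial and $M$ is a Cohen--Macaulay module of positive rank, over some Gorenstein* lattice, with $M_{\zero}=0$.
\end{proposition}

\begin{proof}
We may assume $n\ge1$. Let $\nu$ be an atom of $L$, and put $L'=[\nu,\one]\times B_1$. By \cite[Theorem~2.7 and Section~2.4]{EK},
\[
\Phi_L=\Phi_{L'}+\sum_{\sigma\in L'\setminus\{\zero,\one\}}\ell_\sigma\,\Phi_{[\sigma,\one]} .
\]
Here $\ell_\sigma$ is the local $\cc\dd$-index of an order ideal $I\subset L$ of rank $\rho(\sigma)$ whose order complex is a homology ball. It is defined by $\Psi_I=\ell_\sigma+\Phi_{\partial I}\,\av$, where $\Phi_{\partial I}$ is the $\cc\dd$-index of the boundary sphere. Comparing coefficients of $\av^{\rho(\sigma)}$ shows that $\cc^{\rho(\sigma)}$ does not occur in $\ell_\sigma$.

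The constant module on $I$ is Cohen--Macaulay. So is its canonical module $M$, and $\Psi_M$ arises from $\Psi_I$ by exchanging $\av$ and $\bv$ \cite[Section~3]{MY}. Therefore $\Phi_M=\ell_\sigma$ and $M_{\zero}=0$. Since $\Phi_{[\sigma,\one]}$ has nonnegative integer coefficients, $\Phi_L-\Phi_{L'}$ has the required form.

If $L=Q\times B_k$ and $\nu$ is an atom of $Q$, then $L'=[\nu,\one]_Q\times B_{k+1}$. Repeating the step thus leads to $B_{n+1}$.
\end{proof}

\section{Inequalities for Gorenstein* lattices}\label{sec:ineq}

\subsection{Two dimension counts}

In this subsection $M$ is a Cohen--Macaulay module of rank $m$ over a Gorenstein* lattice.

\begin{lemma}\label{lem:count}
For $1\le r<m$ we have $f_{\{r\}}(M)\ge\binom mr\dim M_{\zero}$.
\end{lemma}

\begin{proof}
Put $k=\binom mr$. Choose a vector $p_y\in\R^k$ for each $y$ of rank $r$, so that any $k$ of them are linearly independent. Consider the map
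\[
M_{\zero}^{\oplus k}\longrightarrow\bigoplus_{\rho(y)=r}M_y,\qquad (a_1,\dots,a_k)\longmapsto\Bigl(\sum_ip_{y,i}\,a_i\Bigr)_y .
\]
Let $(a_1,\dots,a_k)$ be in its kernel and let $z$ have rank $m$. The lattice $[\zero,z]$ has at least $k$ elements of rank $r$, so each $a_i$ maps to zero in $M_z$. By (a), the map is injective.
\end{proof}

\begin{lemma}\label{lem:rigid}
If $m=4$, then
\[
f_{\{1,3\}}(M)-3f_{\{3\}}(M)+f_{\{2\}}(M)\ \ge\ 3f_{\{1\}}(M)-6\dim M_{\zero}.
\]
\end{lemma}

\begin{proof}
Call the elements of ranks $1,2,3,4$ vertices, edges, polygons, and cells. Each polygon has at least three vertices, and the boundary of each cell is a $2$-sphere. Triangulate every polygon by diagonals, and let $E$ be the set of all edges and diagonals.

If $vw\in E$, then $v\vee w$ is the edge itself, or the polygon of which $vw$ is a diagonal. Hence no pair of vertices occurs twice in $E$, and the boundary of each cell becomes a simplicial $2$-sphere. Place the vertices at generic points $p_v\in\R^3$. By Gluck's theorem \cite{Gluck}, the graph of a simplicial $2$-sphere in generic position in $\R^3$ is infinitesimally rigid.

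Consider the map
\[
R\colon\bigoplus_vM_v\otimes\R^3\longrightarrow\bigoplus_{vw\in E}M_{v\vee w},\qquad (a_v)\longmapsto\bigl((a_v-a_w)\cdot(p_v-p_w)\bigr)_{vw}.
\]
Its source has dimension $3f_{\{1\}}(M)$. A polygon with $k$ vertices has $k-3$ diagonals, so the dimension of the target is the left side of the claimed inequality. It suffices to show that $\dim\ker R\le6\dim M_{\zero}$.

Let $\mathcal E$ be the six-dimensional space of infinitesimal isometries of $\R^3$, viewed as vector fields, and let $(a_v)\in\ker R$. For a cell $z$, apply rigidity to each coordinate with respect to a basis of $M_z$. This gives $\xi_z\in M_z\otimes\mathcal E$ such that $a_v$ maps to $\xi_z(p_v)$ for all vertices $v<z$.

Let $y$ be a polygon with vertex set $V$. The points $p_v$, $v\in V$, are not collinear, so the evaluation map $\mathcal E\to(\R^3)^V$ is injective. Let $W$ be its cokernel. The class of $(a_v)_{v\in V}$ in $M_y\otimes W$ maps to zero in $M_z\otimes W$ for every cell $z>y$, so it vanishes by (a). Hence there is $\xi_y\in M_y\otimes\mathcal E$ such that $a_v$ maps to $\xi_y(p_v)$ for $v\in V$. By the injectivity of the evaluation map, $\xi_y$ maps to $\xi_z$ whenever $y<z$.

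By (b), all the $\xi_y$ and $\xi_z$ come from one element $\xi\in M_{\zero}\otimes\mathcal E$. By (a), each $a_v$ is the image of $\xi(p_v)$. Thus $\ker R$ lies in the image of $M_{\zero}\otimes\mathcal E$.
\end{proof}

\subsection{Comparison with the Boolean lattice}

The following order records nonnegativity and minimality at the same time.

\begin{definition}
For a homogeneous $\cc\dd$-polynomial $\psi$ of degree $n$, write $\psi\succeq0$ if
\[
\psi(L)\ge\psi(B_{n+1})\ge0\qquad\text{for every Gorenstein* lattice $L$ of rank $n+1$.}
\]
For a series, we require this of each homogeneous component of the coefficient of each power of $t$. We write $\phi\succeq\psi$ if $\phi-\psi\succeq0$.
\end{definition}

The relation $\psi\succeq0$ is preserved by nonnegative linear combinations and by reversal of words. It is also preserved by convolution, because the Boolean lattice minimizes the number of elements of each rank. If $\psi$ has degree $n$ and nonnegative coefficients, then \cite[Corollary~1.3]{EK} gives
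\begin{equation}\label{eq:boolean}
\psi\ \succeq\ \psi(B_{n+1})\,\cc^n\ \succeq\ 0 .
\end{equation}

\begin{proposition}\label{prop:basic}
For every monomial $v$, the following hold.
\begin{enumerate}
\item[(i)] $\cc^{r-1}*(\cc^{m-r}v)\succeq\binom mr\cc^mv$ for $1\le r<m$. In particular, $\dd\cc^{m-2}v\succeq(m-2)\,\cc^mv$.
\item[(ii)] $\dd v\succeq\cc^2v$.
\item[(iii)] $\dd\cc v\succeq2\cc^3v$ and $\cc\dd v\succeq2\cc^3v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\psi$ be either $\cc^{r-1}*\cc^{m-r}-\binom mr\cc^m$ or $(\dd-\cc^2)\dd$, and put $m=4$ in the second case. The first functional is $f_{\{r\}}-\binom mrf_\emptyset$. For the second, \eqref{eq:conv} gives
\[
(\dd-\cc^2)\dd=(\dd-\cc^2)*\cc+\cc*\cc^2-3\,(1*\cc^3)+6\,\cc^4
=f_{\{1,3\}}-3f_{\{3\}}+f_{\{2\}}-3f_{\{1\}}+6f_\emptyset .
\]
By Lemmas~\ref{lem:count} and~\ref{lem:rigid}, $\langle\psi,\Phi_M\rangle\ge0$ for all Cohen--Macaulay modules $M$ of rank $m$ over Gorenstein* lattices. Theorem~\ref{thm:karu} then yields
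\begin{equation}\label{eq:lift}
\langle\psi v,\Phi_M\rangle\ge0
\end{equation}
for all monomials $v$ and all such modules of rank $m+\deg v$. In particular, $\psi v$ is nonnegative on the Boolean lattice.

We claim that $\psi v\succeq0$. By Proposition~\ref{prop:EK}, it is enough to check that $\langle\psi v,\Phi_Mw\rangle\ge0$ when $M$ has rank $s\ge1$ and $M_{\zero}=0$. If $s\ge m$, the pairing vanishes unless $v=v'w$, and then \eqref{eq:lift} applies to $v'$.

Suppose that $s<m$. The only monomial of $\psi v$ with a negative coefficient is $\cc^mv$ or $\cc^2\dd v$. If it has a left factor of degree $s$, that factor is $\cc^s$, whose coefficient in $\Phi_M$ is $\dim M_{\zero}=0$. Since $\Phi_M$ has nonnegative coefficients, the claim follows.

Together with \eqref{eq:assoc}, the claim proves (i), whose second part is the case $r=1$. It also proves (ii) when $v$ begins with $\dd$. If $v$ begins with $\cc$, then (ii) is the case $m=3$ of (i). If $v=1$, it follows from \eqref{eq:boolean}.

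For (iii), convolve (ii) on the left with $1$ to get
\begin{equation}\label{eq:steinitz}
2\,\cc\dd v\succeq2\,\cc^3v+\dd\cc v .
\end{equation}
It therefore suffices to prove $\dd\cc v\succeq2\cc^3v$. If $v$ begins with $\cc$, this is the case $m=4$ of (i). Otherwise $(\dd-\cc^2)*v\succeq0$ reads $2\,\dd\cc v\succeq2\,\cc^3v+\cc\dd v$. With \eqref{eq:steinitz}, this gives $4\,\dd\cc v\succeq6\,\cc^3v+\dd\cc v$.
\end{proof}

\section{A positive expansion}\label{sec:expansion}

\subsection{The expansion}

Define
\[
\Gamma=(1-\cc-2t\dd)^{-1}=\sum_w(2t)^{|w|_{\dd}}\,w,\qquad
J_\nu=\sum_{a\ge0}(-1)^a\binom{\nu+2a}{a}t^{\nu+a}\,\cc^{\nu+2a}\quad(\nu\ge0).
\]
The functionals in Theorem~\ref{thm:expansion} are
\begin{equation}\label{eq:K}
K_j=(J_j+J_{j+1})\,\Gamma .
\end{equation}
Note that $K_j$ is divisible by $t^j$, and that it vanishes on posets of rank at most $j$.

Let $\Lambda$ be the series with $\Lambda(P)=\sum_q\gamma_q(G_P)\,t^q$ for all Eulerian posets $P$ of positive rank.

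\begin{lemma}\label{lem:Lambda}
We have $\Lambda=\mu\,\Gamma$, where
\[
\mu=1+\sum_w\tau(w)\,t^{1+(\deg w)/2}\,w\,(\cc+\dd).
\]
Moreover, $\mu(P)=t^{\lceil n/2\rceil}g_P(1)$ for every Eulerian poset $P$ of rank $n+1$.
\end{lemma}

\begin{proof}
In terms of $\gamma$-polynomials, the recursions for $G$ in Proposition~\ref{prop:rec} say that $\Lambda=\Lambda(\cc+2t\dd)+\mu$. The recursions for $g$ give $g(w\cc,1)=g(w\dd,1)=\tau(w)$. Since $\tau(w)=0$ when $\deg w$ is odd, the second statement follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}(i)]
Let $P$ have rank $n+1$, and write $n=2m+\epsilon$ with $\epsilon\in\{0,1\}$. We extract the coefficient of $x^m$ in \eqref{eq:h}. For the term indexed by $y$ and $i$, put $j=\rho(y)-2i$ and $a=m-i-j$. This term contributes only if $a\ge0$. Moreover,
\[
n-\rho(y)=j+\epsilon+2a\qquad\text{and}\qquad\lceil n/2\rceil=i+j+\epsilon+a .
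\]
Its contribution to $\mu(P)$ is therefore
\[
g_i([\zero,y])\,t^i\cdot(-1)^a\binom{j+\epsilon+2a}{a}t^{j+\epsilon+a}=g_i([\zero,y])\,t^i\,(J_j+J_{j+1})([y,\one]).
\]
For $a<0$ the right side is zero as well. We have $j=0$ for $y=\zero$, and $j\ge1$ otherwise.

For $j\geq1$, let $\mathsf g_j$ be the functional equal to $t^ig_i$ on posets of rank $2i+j$, for each $i\ge0$, and to zero in other ranks. Since $\cc\dd$-indices span $\R\langle\cc,\dd\rangle$, we have proved the identity of series
\[
\mu=J_0+J_1+\sum_{j\ge1}\mathsf g_j*(J_j+J_{j+1}).
\]
Multiply on the right by $\Gamma$. For $j\ge1$ the series $J_j+J_{j+1}$ has no constant term, so \eqref{eq:assoc} gives $\Lambda=K_0+\sum_{j\ge1}\mathsf g_j*K_j$.
\end{proof}

\subsection{Positivity of the coefficients}

The signs in $J_\nu$ alternate. The next proposition shows that, after multiplication by $\Gamma$, each positive term absorbs the following negative one.

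\begin{proposition}\label{prop:key}
We have $\Gamma\succeq2t\,\cc^2\Gamma$, and
\[
\cc^p\,\Gamma\ \succeq\ (p+3)\,t\,\cc^{p+2}\,\Gamma\qquad\text{for all }p\ge1 .
\]
\end{proposition}

\begin{proof}
Since $\Gamma=1+\cc\Gamma+2t\dd\Gamma$, parts (ii) and (iii) of Proposition~\ref{prop:basic} give
\[
\Gamma\succeq2t\,\dd\Gamma\succeq2t\,\cc^2\Gamma,\qquad \cc\Gamma\succeq2t\,\cc\dd\Gamma\succeq4t\,\cc^3\Gamma .
\]
Now let $p\ge2$ and $r=p+2$. Write $\Gamma=\Gamma'+2t\Gamma''$, where
\[
\Gamma'=1+\cc+\cc^2\Gamma,\qquad\Gamma''=(\dd+\cc\dd)\Gamma .
\]
By \eqref{eq:conv},
\begin{equation}\label{eq:cGamma}
\cc^k*\Gamma=2\,\cc^{k+1}\Gamma+\cc^{k-1}\Gamma''\qquad(k\ge1).
\end{equation}
Hence $\cc^p\Gamma\succeq2t\,\cc^p\Gamma''=2t\,(\cc^{r-1}*\Gamma-2\,\cc^r\Gamma)$, and it suffices to prove
\begin{equation}\label{eq:goal}
\cc^{r-1}*X\ \succeq\ \tfrac{r+5}2\,\cc^rX\qquad\text{for }X=\Gamma'\text{ and }X=\Gamma''.
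\end{equation}

Every monomial $w$ of $\Gamma'$ is empty or begins with $\cc$. In both cases $\cc^{r-1}*w\succeq(r+1)\,\cc^rw$, by \eqref{eq:boolean} in the first case and by Proposition~\ref{prop:basic}(i) with $m=r+1$ in the second. As $r+1\ge\frac{r+5}2$, this proves \eqref{eq:goal} for $\Gamma'$.

For $\Gamma''$, Proposition~\ref{prop:basic}(ii) and \eqref{eq:cGamma} give $3\Gamma''\succeq2\,\cc^2\Gamma+\Gamma''=\cc*\Gamma$. Also $\cc^{r-1}*\cc\succeq\binom{r+2}2\cc^{r+1}$ by \eqref{eq:boolean}. Using \eqref{eq:cGamma} once more,
\[
3\,\cc^{r-1}*\Gamma''\ \succeq\ \cc^{r-1}*\cc*\Gamma\ \succeq\ \binom{r+2}2\,\cc^{r+1}*\Gamma\ \succeq\ \binom{r+2}2\,\cc^r\Gamma'' .
\]
Finally, $\frac13\binom{r+2}2\ge\frac{r+5}2$ is equivalent to $r^2\ge13$, which holds because $r\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}(ii)]
In $J_\nu\Gamma$, group each term of even index $a$ with the term of index $a+1$. With $p=\nu+2a$, the pair equals
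\[
\binom pa\,t^{\nu+a}\bigl(\cc^p\Gamma-\lambda\,t\,\cc^{p+2}\Gamma\bigr),\qquad\lambda=\frac{(p+1)(p+2)}{(a+1)(p+1-a)}\le p+2 .
\]
By Proposition~\ref{prop:key}, every pair is $\succeq0$. Thus $J_\nu\Gamma\succeq0$ for all $\nu\ge0$, and so $K_j\succeq0$ for all $j\geq0$.
\end{proof}

Keeping only the pair with $a=0$ gives $J_\nu\Gamma\succeq\frac1{\nu+3}\,t^\nu\cc^\nu\Gamma$ for $\nu\ge1$. In particular,
\begin{equation}\label{eq:K1}
K_1\ \succeq\ \tfrac14\,t\,\cc\Gamma+\tfrac15\,t^2\cc^2\Gamma .
\end{equation}

\begin{example}
Let $P$ be the face lattice of a $3$-polytope with $V$ vertices and $R$ facets. Then $[t^2]K_0(P)=(2\cc\dd-3\cc^3)(P)=2R-7$. Each vertex contributes $1$ to $\gamma_2(G_P)$ and no other face contributes, so $\gamma_2(G_P)=V+2R-7$.

For $P=B_5$, the elements of ranks $0,1,2$ contribute $23$, $10$, $10$ to $\gamma_2(\widetilde A_5)=43$.
\end{example}

\subsection{Polyhedral spheres}

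We prove a refinement of Theorem~\ref{thm:main} that treats one coefficient at a time.

\begin{theorem}\label{thm:refined}
Let $P$ be a Gorenstein* lattice of rank $n+1$, and let $1\le q\le\frac{n+1}2$. Suppose that $g_i([\zero,y])\ge0$ whenever $\rho(y)\le n-1$ and $\rho(y)-i\le q$. Then $\gamma_q(G_P)\ge\gamma_q(\widetilde A_{n+1})>0$, and the first inequality is strict unless $P$ is Boolean.
\end{theorem}

\begin{proof}
For $n=1$ we have $P=B_2$ and $\gamma_1=1$, so let $n\ge2$. In Theorem~\ref{thm:expansion}(i), the term indexed by $y$ and $i$ is divisible by $t^{\rho(y)-i}$, and it vanishes if $\rho(y)=n$. By the hypothesis and Theorem~\ref{thm:expansion}(ii), every term contributes nonnegatively to the coefficient of $t^q$.

Discard the terms with $i\ge1$, and let $N_k$ be the number of elements of rank $k$ in $P$. Theorem~\ref{thm:expansion}(ii) gives
\[
\gamma_q(G_P)\ \ge\ \sum_{k=0}^{n-1}N_k\,[t^q]K_k(B_{n+1-k}).
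\]
For $P=B_{n+1}$ this is an equality, as the discarded terms are zero. Since $N_k\ge\binom{n+1}k$, we conclude that
\[
\gamma_q(G_P)-\gamma_q(\widetilde A_{n+1})\ \ge\ (N_1-n-1)\,[t^q]K_1(B_n),\qquad \gamma_q(\widetilde A_{n+1})\ \ge\ [t^q]K_1(B_n).
\]
It remains to see that $[t^q]K_1(B_n)>0$. On the right side of \eqref{eq:K1}, the coefficient of $t^q$ contains a monomial of degree $n-1$. We may take $\cc^{n+1-2q}\dd^{q-1}$ if $q\le n/2$, and $\cc^2\dd^{q-2}$ if $q=\frac{n+1}2$.

Every monomial of degree $n-1$ occurs in $\Phi_{B_n}$. Indeed, this follows by induction from $\Phi_{B_{k+1}}=\Phi_{B_k}\cc+D(\Phi_{B_k})$, where $D$ is the derivation with $D(\cc)=\dd$ and $D(\dd)=\cc\dd$ \cite{ER}.
\end{proof}

Since $F_P=G_{P^*}$, this proves Theorem~\ref{thm:main} and Corollary~\ref{cor:spheres}.

\section{Arbitrary Gorenstein* lattices}\label{sec:lattices}

For small $q$ we can avoid toric $g$-numbers altogether. Let $\Gamma_{n,q}$ and $\Lambda_{n,q}$ be the components of degree $n$ of $[t^q]\Gamma$ and $[t^q]\Lambda$. We first show that $\Gamma_{n,q}$ grows quickly with $q$, and then compare $\Lambda_{n,q}$ with it.

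\begin{lemma}\label{lem:insert}
Let $u$ be a monomial not ending with $\cc$, and $v$ a monomial not beginning with $\cc$. For every $p\ge0$,
\[
\sum_{a+b=p-2}u\,\cc^a\dd\cc^b\,v\ \succeq\ (p-2)\,u\,\cc^p\,v .
\]
\end{lemma}

\begin{proof}
This is clear for $p\le2$. Put $\kappa=p-2$ for $p\in\{3,4\}$, and $\kappa=p-3$ for $p\ge5$. By Proposition~\ref{prop:basic}, we have $\dd\cc^{p-3}v\succeq\kappa\,\cc^{p-1}v$. Convolving on the left with $u$ gives
\[
2\,u\cc\dd\cc^{p-3}v\ \succeq\ 2\kappa\,u\cc^pv+\kappa\,u\dd\cc^{p-2}v\ \succeq\ 2\kappa\,u\cc^pv .
\]
This settles $p=3$ and $p=4$. By reversal we also have $u\cc^{p-3}\dd\cc v\succeq\kappa\,u\cc^pv$. For $p\ge5$ the two monomials are distinct, and $2(p-3)\ge p-2$.
\end{proof}

\begin{lemma}\label{lem:growth}
For $1\le i\le\frac{n+2}6$ we have $\Gamma_{n,i}\succeq4\,\Gamma_{n,i-1}$.
\end{lemma}

\begin{proof}
A monomial with $i$ letters $\dd$ arises in exactly $i$ ways from a monomial with $i-1$ letters $\dd$ by replacing a factor $\cc^2$ with $\dd$. A monomial of degree $n$ with $i-1$ letters $\dd$ has $i$ maximal runs of $\cc$, possibly empty, of total length $n-2i+2$. Summing Lemma~\ref{lem:insert} over all these monomials and runs yields
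\[
i\,\Gamma_{n,i}\ \succeq\ 2\,(n-4i+2)\,\Gamma_{n,i-1}.
\]
The hypothesis says that $n-4i+2\ge2i$.
\end{proof}

\begin{lemma}\label{lem:error}
For all $n$ and $q$ we have $\Lambda_{n,q}\succeq\Gamma_{n,q}-\sum_{e=1}^qC_e\,\Gamma_{n,q-e}$.
\end{lemma}

\begin{proof}
We show that the difference has nonnegative coefficients. Fix a monomial $W$ of degree $n$, and put $e=q-|W|_{\dd}$. By Lemma~\ref{lem:Lambda}, the coefficient of $W$ in $\Lambda_{n,q}-\Gamma_{n,q}$ is the sum of $\tau(w)\,2^{|v|_{\dd}}$ over all factorizations
\[
W=w\,x\,v,\qquad w=\cc^{2j_0}\dd\cdots\dd\cc^{2j_s},\quad x\in\{\cc,\dd\},\quad 1+\tfrac12\deg w+|v|_{\dd}=q .
\]
With $z=j_0+\dots+j_s$, the last condition says that $z=e-1$ if $x=\cc$, and $z=e$ if $x=\dd$. Thus there are no terms if $e<0$, and all terms are positive if $e=0$.

Let $e\ge1$. The number $\tau(w)$ has sign $(-1)^z$, and $|\tau(w)|\le C_z$ because $C_aC_b\le C_{a+b}$. For fixed $x$, a factorization is determined by $|v|_{\dd}$.

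If $e$ is odd, the negative terms have $x=\dd$ and $|v|_{\dd}\le q-e-1$. Their sum is at least $-2^{q-e}C_e$. If $e$ is even, the negative terms have $x=\cc$ and $|v|_{\dd}\le q-e$. Their sum is at least $-2^{q-e+1}C_{e-1}\ge-2^{q-e}C_e$. In both cases the bound is the coefficient of $W$ in $-C_e\Gamma_{n,q-e}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattices}]
The class of Gorenstein* lattices is closed under duality, so it is enough to consider $G_P$. Suppose first that $q\le\frac{n+2}6$. Since $\sum_{e\ge1}C_e4^{-e}=1$, the number $\delta=1-\sum_{e=1}^qC_e4^{-e}$ is positive. Lemmas~\ref{lem:growth} and~\ref{lem:error} give
\[
\Lambda_{n,q}\ \succeq\ \delta\,\Gamma_{n,q}\ \succeq\ \delta\,\Gamma_{n,1}\ \succeq\ \delta\,\dd\cc^{n-2}.
\]
If $P$ has $N_1$ atoms, this implies $\gamma_q(G_P)-\gamma_q(\widetilde A_{n+1})\ge\delta\,(N_1-n-1)$, as required.

For the other two cases, recall that $g_0$ and $g_1$ are nonnegative on Gorenstein* lattices. If $i\ge2$ and $g_i([\zero,y])\ne0$, then $\rho(y)\ge2i+1$, so $\rho(y)\ge5$ and $\rho(y)-i\ge3$. Hence the hypothesis of Theorem~\ref{thm:refined} holds automatically when $q\le2$ or $n\le5$.
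\end{proof}

\section{Limitations}\label{sec:limits}

The lattice hypothesis cannot be removed from Theorem~\ref{thm:main} or Theorem~\ref{thm:lattices}. The butterfly poset of rank $n+1$ is Gorenstein* and has $\cc\dd$-index $\cc^n$. By Lemma~\ref{lem:Lambda}, it has $\gamma_2=-1$ for every $n\ge3$. For $n=3$ this is the example given in \cite[Section~6.2]{FFP}, and it satisfies the condition on toric $g$-polynomials in Theorem~\ref{thm:main}.

Whether the augmented Chow polynomials of every Gorenstein* lattice are $\gamma$-positive remains open. A lattice with $\gamma_q(G_P)<0$ would need $n\ge6$ and $q>\max\{2,\frac{n+2}6\}$. It would also contain an interval $[\zero,y]$ of rank at most $\min\{n-1,2q-1\}$ that violates Stanley's conjecture. Table~\ref{table} collects the cases settled here.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
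\hline
\textbf{class (rank $n+1$)} & \textbf{polynomials} & \textbf{range of $q$}\\ \hline
face lattices of polytopes & $F$, $G$ & all\\ \hline
polyhedral homology spheres & $G$ & all\\ \hline
duals of polyhedral homology spheres & $F$ & all\\ \hline
Gorenstein* lattices with $n\le5$ & $F$, $G$ & all\\ \hline
all Gorenstein* lattices & $F$, $G$ & $q\le\max\{2,(n+2)/6\}$\\ \hline
\end{tabular}
\medskip
\caption{Cases in which $\gamma_q$, for $1\le q\le\frac{n+1}{2}$, is positive and uniquely minimized by the Boolean lattice.}
\label{table}
\end{table}

\begin{thebibliography}{FMV24}

\bibitem[Bay21]{Bayer}
M.~M. Bayer, \emph{The $cd$-index: a survey}, in: Polytopes and Discrete Geometry, Contemp. Math. \textbf{764}, Amer. Math. Soc., 2021; arXiv:1901.04939.

\bibitem[BE00]{BE}
M.~M. Bayer and R.~Ehrenborg, \emph{The toric $h$-vectors of partially ordered sets}, Trans. Amer. Math. Soc. \textbf{352} (2000), 4515--4531.

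\bibitem[BZ17]{BZ}
P.~Brinkmann and G.~M. Ziegler, \emph{A flag vector of a $3$-sphere that is not the flag vector of a $4$-polytope}, Mathematika \textbf{63} (2017), 260--271.

\bibitem[Ehr05]{Ehr}
R.~Ehrenborg, \emph{Lifting inequalities for polytopes}, Adv. Math. \textbf{193} (2005), 205--222.

\bibitem[EK07]{EK}
R.~Ehrenborg and K.~Karu, \emph{Decomposition theorem for the $cd$-index of Gorenstein* posets}, J. Algebraic Combin. \textbf{26} (2007), 225--251.

\bibitem[ER98]{ER}
R.~Ehrenborg and M.~Readdy, \emph{Coproducts and the $cd$-index}, J. Algebraic Combin. \textbf{8} (1998), 273--299.

\bibitem[FFP26]{FFP}
T.~Faustini, L.~Ferroni, and L.~Piazza, \emph{Stellahedral geometry of partially ordered sets}, arXiv:2609.22078 (2026).

\bibitem[FMV24]{FMV}
L.~Ferroni, J.~P. Matherne, and L.~Vecchi, \emph{Chow functions for partially ordered sets}, arXiv:2411.04070 (2024).

\bibitem[Glu75]{Gluck}
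H.~Gluck, \emph{Almost all simply connected closed surfaces are rigid}, in: Geometric Topology, Lecture Notes in Math. \textbf{438}, Springer, 1975, 225--239.

\bibitem[Kal87]{Kalai87}
G.~Kalai, \emph{Rigidity and the lower bound theorem I}, Invent. Math. \textbf{88} (1987), 125--151.

\bibitem[Kal88]{Kalai88}
G.~Kalai, \emph{A new basis of polytopes}, J. Combin. Theory Ser. A \textbf{49} (1988), 191--209.

\bibitem[Kar04]{Karu04}
K.~Karu, \emph{Hard Lefschetz theorem for nonrational polytopes}, Invent. Math. \textbf{157} (2004), 419--447.

\bibitem[Kar06]{Karu06}
K.~Karu, \emph{The $cd$-index of fans and posets}, Compos. Math. \textbf{142} (2006), 701--718.

\bibitem[MY14]{MY}
S.~Murai and K.~Yanagawa, \emph{Squarefree $P$-modules and the $cd$-index}, Adv. Math. \textbf{265} (2014), 241--279.

\bibitem[PRW08]{PRW}
A.~Postnikov, V.~Reiner, and L.~Williams, \emph{Faces of generalized permutohedra}, Doc. Math. \textbf{13} (2008), 207--273.

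\bibitem[Sta87]{Sta87}
R.~P. Stanley, \emph{Generalized $h$-vectors, intersection cohomology of toric varieties, and related results}, in: Commutative Algebra and Combinatorics, Adv. Stud. Pure Math. \textbf{11}, North-Holland, 1987, 187--213.

\end{thebibliography}

\end{document}
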